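# Tight Worst-case Bounds on Power vs. Proportion at the Best Quota, with Application to the Inverse Banzhaf Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The designer of a voting body often cannot change its weights, but can choose its quota. We show that this is enough to make power nearly proportional to weight whenever no single weight is large. If the weights sum to 1 and the largest is $\Delta$, then some quota puts the normalized Banzhaf index within $\ell_1$ distance $O(\Delta)$ of the weights. Under simple majority, the same distance can tend to its maximal value 2 while $\Delta\to0$. We also prove the $O(\Delta)$ bound for the Shapley-Shubik index. Both bounds are tight.

As an application, we study the question of Alon and Edelman of which distributions can be approximated by Banzhaf vectors. The worst-case error is $\Theta(\Delta)$ even if all simple games are allowed, and we give a formula for the limiting error when big players are present. We also obtain global bounds on false-name manipulation when the quota adapts to the submitted weights.

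## 1 Introduction

In a weighted voting game (WVG), a motion passes when the total weight of its supporters reaches a quota. The weights usually express an entitlement, such as shares owned or population represented. A player's actual influence is measured by a power index, most often that of Penrose (1946) and Banzhaf (1965) or that of Shapley and Shubik (1954). Entitlement and influence can be far apart. Gafni, Lavi and Tennenholtz (2021) study this gap in the worst case over weights and quotas. They find that big players hold at most twice their proportion under the Shapley-Shubik index, and that no such bound exists for the Banzhaf index.

We keep the weights adversarial and let the designer choose the quota. Is there always a quota that makes power proportional? Throughout, the weights sum to 1 and $\Delta$ is the largest of them. Three lines of work lead to this question.

**Power vs. Proportion at a Given Quota.** Penrose (1952) suggested that power becomes proportional to weight in large bodies. Neyman (1982) proves this for the Shapley-Shubik index: the $\ell_1$ distance between power and weights tends to 0 with $\Delta$, provided the quota is not extreme. A bound linear in $\Delta$ was conjectured by Kurz (2020), but fails for general quotas (Kurz, 2018, revised version).

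Much less holds for the Banzhaf index. Lindner and Machover (2004) prove a limit theorem for simple majority when the weights come from a fixed finite set of integers and satisfy a divisibility condition. Lindner and Owen (2007) give counterexamples to the general statement. In the examples of Kurz (2020) and Gafni et al. (2021), a player of vanishing weight holds almost all the power under simple majority. Estimates for halfspaces with $\Delta\ll\|w\|_2$ (Matulef, O'Donnell, Rubinfeld & Servedio, 2010) are in the $\ell_2$ norm, and do not control the aggregate power of many small players.

**Choosing the Quota.** Słomczyński and Życzkowski (2006, 2007) observe that a well-chosen quota nearly equates Banzhaf power and weight in their proposal for the Council of the European Union. From a normal approximation they derive the quota $\frac12(1+\|w\|_2)$. Grimmett (2019) examines this derivation critically. Other work treats random quotas (Zick, 2013) or random weights (Oren, Filmus, Zick & Bachrach, 2014; Boratyn et al., 2019). These results give no guarantee for an arbitrary weight vector. To our knowledge, it was not known whether the Banzhaf error at the best quota even tends to 0 with $\Delta$.

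**The Inverse Problem.** A designer with more freedom may choose any voting rule in order to match a target distribution of power. Alon and Edelman (2010) ask which targets can be approximated by Banzhaf vectors. They show that a Banzhaf vector concentrated on $k$ players is close to that of a $k$-player game, so many concentrated targets are out of reach. Kurz (2016) sharpens this result and extends it to other indices. These theorems do not cover targets in which many small players hold a substantial share.

### 1.1 Overview of Main Results

- For every weight vector $w$, some quota between $\frac12$ and $\frac12+O(\|w\|_2)$ puts the normalized Banzhaf index within $O(\Delta)$ of $w$ in $\ell_1$ (Theorem 3.1). At that quota, the players whose ratio of power to weight lies outside $1\pm\varepsilon$ hold only $O(\Delta/\varepsilon)$ of the weight. This is a form of Penrose's limit theorem with no arithmetic or probabilistic assumption.

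- The same statement holds for the Shapley-Shubik index (Theorem 4.1). The rate is optimal for both indices.

- Section 5 treats the inverse Banzhaf problem. In the worst case, changing the weights or using non-weighted rules improves on quota tuning by only a constant factor (Theorem 5.1). For general targets, the limiting error depends only on the shares of the big players (Theorem 5.2).

- Section 6 returns to the false-name game of Gafni et al. (2021). With an adaptive quota, the aggregate ratio of power to proportion is bounded for the Banzhaf index too.

The main idea is to take a quota at which a smooth function touches the tail distribution of the "yes" weight from above. At such a point, the tail has one-sided bounds on its increments at all scales at once.

## 2 Preliminaries

**Definition 2.1.** A *simple game* is a non-constant monotone function $f:\{0,1\}^n\to\{0,1\}$. It is a *WVG* with non-negative weights $w_i$ and quota $q$ if $f(x)=1$ exactly when $S:=\sum_i w_ix_i\ge q$.

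A *weight vector* has $w_1\ge\dots\ge w_n>0$ and $\sum_i w_i=1$. We write $w(B)=\sum_{i\in B}w_i$, and likewise for other vectors. Put
$$\Delta=w_1,\qquad \sigma=\|w\|_2,\qquad \kappa=\Delta/\sigma .$$
Since $\sigma^2\le\Delta\le\sigma$, we have $\sigma\le\kappa\le1$. The letters $C,c$ denote positive absolute constants that may change between occurrences.

Under $\Pr_t$, the votes $x_i$ are independent and equal 1 with probability $t$. The tail
$$F_t(y)=\Pr\nolimits_t[S\ge y]$$
is non-increasing and upper semicontinuous in $y$. Player $i$ is *pivotal* if changing $x_i$ changes the outcome. This event does not depend on $x_i$, and we denote its probability by $I_i(t)$.

**Definition 2.2.** The absolute Banzhaf, normalized Banzhaf and Shapley-Shubik indices are
$$\beta'_i=I_i(\tfrac12),\qquad \beta=\beta'/\|\beta'\|_1,\qquad \phi_i=\int_0^1I_i(t)\,dt .$$

The last expression is the form given by Owen (1972), and $\sum_i\phi_i=1$. For a constant function, $\beta'=0$. We use three elementary properties.

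- **Monotonicity.** In a WVG with weight vector $w$, we have $I_1(t)\ge\dots\ge I_n(t)$. Indeed, for $i<j$, the difference $I_i(t)-I_j(t)$ is the probability that the "yes" weight of the other $n-2$ players lies in $[q-w_i,q-w_j)$.
- **Duality.** The game $1-f(\mathbf 1-x)$ has the same $\beta$ and $\phi$ as $f$. Hence a quota $q\le\frac12$ can be replaced by $1-q+\varepsilon$ for any sufficiently small $\varepsilon>0$.
- **Normalization.** If $u\ge0$ and $\|u-w\|_1\le\delta<1$, then $\big\|u/\|u\|_1-w\big\|_1\le2\delta$.

## 3 The Banzhaf Index

**Example 3.1 (an error of order $\Delta$ is unavoidable).** Take $k$ players with two votes and one player with one vote, so $\Delta=\frac2{2k+1}$. If the number of votes required is even, the last player is never pivotal, and the $\ell_1$ distance between power and weights is $\Delta$. If it is odd, all players are symmetric, and the distance is $\frac k{k+1}\Delta$. This holds for both $\beta$ and $\phi$.

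Up to a constant factor, no weight vector is worse.

**Theorem 3.1.** *For every weight vector $w$ there is a quota $q\in(\frac12,\frac12+C\sigma]$ such that*
$$\|\beta-w\|_1\le C\Delta .$$

We first prove a weaker estimate. It shows the idea, and it lets us prescribe the total absolute power, which is needed in Section 5.

### 3.1 Choosing the Quota by Maximization

**Proposition 3.1.** *If $0<\rho\le\frac1{100\sigma}$, then there is a quota $q$ with*
$$F_{1/2}(q)\ge1-2\sqrt{\rho\sigma}\qquad\text{and}\qquad \|\beta'-\rho w\|_1\le C\rho^{3/4}\Delta^{1/4}.$$

*Proof.* All probabilities are taken at $t=\frac12$. Let $q$ maximize $J(y)=F_{1/2}(y)+\rho(y-\frac12)$ over the window $|y-\frac12|\le\frac1{4\rho}$. By Chebyshev's inequality,
$$J\big(\tfrac12-\sqrt{\sigma/\rho}\big)\ge1-2\sqrt{\rho\sigma}\ge0.8 .$$
To the right of $\frac12$, the symmetry of $S$ gives $J\le0.75$. Within $\Delta$ of the left end, $J\le0.76$. So $q\le\frac12$, which gives the first claim, and $[q-\Delta,q+\Delta]$ lies in the window. Comparing $J(q)$ with $J(q\pm w_i)$ gives
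$$\Pr[q-w_i\le S<q]\ \le\ \rho w_i\ \le\ \Pr[q\le S<q+w_i].$$

Let $A_i^-=\{q-w_i\le S<q\}$. On an enlarged probability space, write $S$ as a non-decreasing function of a uniform variable $V\in(0,1)$, and let
$$A_i^+=\{0<V-\Pr[S<q]\le\rho w_i\}.$$
Then $A_i^+\subseteq\{q\le S<q+w_i\}$ almost surely. With $\chi_i=2x_i-1$,
$$\beta_i'=2\Pr[A_i^-,\,x_i=0]\le\rho w_i-\mathbb E[\chi_i1_{A_i^-}],$$
$$\beta_i'\ge2\Pr[A_i^+,\,x_i=1]=\rho w_i+\mathbb E[\chi_i1_{A_i^+}].$$

Let $(A_i)$ be either of the two families. It is decreasing, and $\Pr[A_i]\le\rho\min(\Delta,1/i)$. For any signs $\epsilon_i$, the sum $\sum_{m\le i<2m}\epsilon_i\chi_i1_{A_i}$ vanishes outside $A_m$. On $A_m$ it is a partial sum of a simple random walk with at most $m$ steps. The inequalities of Hölder and Doob (in $L^4$) give
$$\sum_{m\le i<2m}\big|\mathbb E[\chi_i1_{A_i}]\big|\le C\sqrt m\,\big(\rho\min(\Delta,1/m)\big)^{3/4}.$$
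Summing over $m=1,2,4,\dots$ completes the proof. ∎

With $\rho=1$, this already shows that the error at the best quota tends to 0 with $\Delta$.

### 3.2 Pivot Probabilities vs. Tail Increments

The sharp rate needs a second-order comparison between $I_i(t)$ and the increments of $F_t$. We develop it for all $t\in[\frac14,\frac34]$, so that it also covers the Shapley-Shubik index.

Let $G_r$ be the ramp that is 0 on $(-\infty,-r]$, 1 on $[0,\infty)$, and linear in between. Let $N_t$ be normal with mean $t$ and variance $t(1-t)\sigma^2$. Define
$$\tilde F_t(y)=\mathbb E\,G_\Delta(N_t-y),\qquad Q_t(y)=\kappa\,e^{-|y-t|/\sigma}.$$
We write $K_l$ for a quantity of the form $e^{C\sqrt{l+1}}$, where again $C$ may change between occurrences. The first lemma collects estimates of a classical kind, and is proved in Appendix A.

**Lemma 3.1.** *For all $t\in[\frac14,\frac34]$ and real $y$:*

*(a) $|\tilde F_t^{(k)}(y)|\le C\sigma^{-k}e^{-|y-t|/\sigma}$ for $k=1,2,3$.*

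*(b) Conditioned on any votes of any $l$ players, the $\Pr_t$-probability that $|S-y|\le\Delta$ is at most $K_lQ_t(y)$.*

*(c) $|F_t(y)-\tilde F_t(y)|\le CQ_t(y)$.*

Now fix a quota $q$, and put
$$\gamma_t=\tilde F_t''(q),\qquad R_t=Q_t(q)+\sum_{k\ge0}\sqrt{Q_t(q)\,\big(F_t(q-2^{-k}\Delta)-F_t(q)\big)} .$$

The next lemma describes how a pivot probability changes when the player's $l$ neighbors in the weight order all vote $b$. Let
$$B_j=\{j-l,\dots,j-1\}\ \text{ if }b=1,\qquad B_j=\{j+1,\dots,j+l\}\ \text{ if }b=0 .$$
Let $I_j^{l,b}(t)$ be the probability that $j$ is pivotal, given that all of $B_j$ vote $b$. In particular, $I_j^{0,b}=I_j$.

**Lemma 3.2.** *Let $l\ge1$. Put $p=t^l$ if $b=1$, and $p=(1-t)^l$ if $b=0$. Summing over the players $j$ with $B_j\subseteq\{1,\dots,n\}$,*
$$\sum_j\Big|I_j^{l,b}(t)-I_j(t)-(b-t)\,w_j\,w(B_j)\,\gamma_t\Big|\le K_l\,p^{-1/2}R_t .$$

This is the main analytic estimate, and it is proved in Appendix B. It yields the comparison we need.

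**Lemma 3.3.** *There are $e_i(t)\ge0$ with $\sum_ie_i(t)\le CR_t$ such that, for every $i$,*
$$F_t(q-w_i)-F_t(q)\ \ge\ I_i(t)+t\gamma_tw_i^2-e_i(t),\tag{1}$$
$$F_t(q)-F_t(q+w_i)\ \le\ I_i(t)-(1-t)\gamma_tw_i^2+e_i(t).\tag{2}$$

*Proof.* We omit the argument $t$ of the pivot probabilities. By Lemma 3.1(a,b), both $|\gamma_t|\Delta^2$ and $I_1$ are at most $CQ_t(q)\le CR_t$.

*Inequality (1).* Set $w_j=I_j=I_j^{l,1}=0$ for $j>n$. Consider the first player among $i,i+1,\dots$ who votes 0. Her weight is at most $w_i$, so if she is pivotal then $q-w_i\le S<q$. Therefore
$$F_t(q-w_i)-F_t(q)\ge\sum_{l\ge0}(1-t)t^l\,I_{i+l}^{l,1}.$$
If each $I_{i+l}^{l,1}$ is replaced by $I_i+(1-t)l\gamma_tw_i^2$, the right side becomes $I_i+t\gamma_tw_i^2$.

We bound the cost of this replacement. Note that $lw_{i+l}^2\le w_{i+l}\,w(B_{i+l})\le lw_i^2$. By Lemma 3.2, monotonicity and telescoping,
$$\begin{aligned}\sum_i\big|I_{i+l}^{l,1}-I_i-(1-t)l\gamma_tw_i^2\big|&\le K_lt^{-l/2}R_t+\sum_i(I_i-I_{i+l})+l|\gamma_t|\sum_i(w_i^2-w_{i+l}^2)\\&\le K_lt^{-l/2}R_t+lI_1+l^2|\gamma_t|\Delta^2\\&\le K_lt^{-l/2}R_t .\end{aligned}$$
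The total cost is thus at most $R_t\sum_lK_l(3/4)^{l/2}\le CR_t$.

*Inequality (2).* Suppose $q\le S<q+w_i$. The first player among $i,i-1,\dots,1$ who votes 1 has weight at least $w_i$, so she is pivotal. Lemma 3.1(b) covers the case where there is no such player. Hence
$$F_t(q)-F_t(q+w_i)\le\sum_{l=0}^{i-1}t(1-t)^l\,I_{i-l}^{l,0}+(1-t)^iK_iQ_t(q).$$
The last term sums over $i$ to at most $CR_t$.

Replace each $I_{i-l}^{l,0}$ by $I_i-tl\gamma_tw_i^2$. Since $lw_i^2\le w_{i-l}\,w(B_{i-l})\le lw_{i-l}^2$, the same computation as above, with $1-t$ in place of $t$, bounds the total cost by $CR_t$. After the replacement, the sum over $l$ is at most
$$I_i-(1-t)\gamma_tw_i^2+|\gamma_t|\Delta^2\sum_{l\ge i}l(1-t)^l .$$
The last term here also sums over $i$ to at most $CR_t$. ∎

We now give a sufficient condition for a quota to be proportional. Let $\lambda$ be one of two measures: the unit mass at $\frac12$, or $1/\sigma$ times Lebesgue measure on $[\frac14,\frac34]$. Define
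$$F=\int F_t\,d\lambda(t),\qquad \tilde F=\int\tilde F_t\,d\lambda(t),\qquad \psi_i=\int I_i(t)\,d\lambda(t).$$
In both cases $\int e^{-|y-t|/\sigma}d\lambda(t)\le2$. By Lemma 3.1 there is a fixed absolute constant $C_1$ with
$$|F-\tilde F|\le C_1\kappa,\qquad |\tilde F^{(k)}|\le C_1\sigma^{-k}\quad(k=1,2,3).\tag{3}$$

**Lemma 3.4.** *Suppose that $|q-\frac12|\le C\sigma$, and that $\Gamma$ is a smooth function with $|\Gamma'(q)|\le C/\sigma$ and $|\Gamma''-\tilde F''|\le C\kappa/\sigma^2$. Suppose also that $q$ maximizes $F-\Gamma$ on $[q-\Delta,q+\Delta]$. Then, with $\rho=-\Gamma'(q)$,*
$$\|\psi-\rho w\|_1\le C\kappa .$$

*Proof.* Put $\gamma=\tilde F''(q)$. By (3), $|\Gamma''-\gamma|\le C\kappa/\sigma^2$ on $[q-\Delta,q+\Delta]$. Maximality and Taylor's theorem give
$$F(q+r)-F(q)\le-\rho r+\tfrac12\gamma r^2+C\kappa r^2/\sigma^2\qquad(|r|\le\Delta).\tag{4}$$
In particular, $F(q-2^{-k}\Delta)-F(q)\le C2^{-k}\kappa$. By the Cauchy-Schwarz inequality,
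$$\int R_t\,d\lambda\le2\kappa+\sum_{k\ge0}\sqrt{2\kappa\cdot C2^{-k}\kappa}\le C\kappa .$$
So the numbers $e_i=\int e_i(t)\,d\lambda$ sum to at most $C\kappa$.

By Lemma 3.1(a) and $|q-\frac12|\le C\sigma$,
$$\int\big|(t-\tfrac12)\gamma_t\big|\,d\lambda\le C/\sigma\le C\kappa/\sigma^2 .$$
Thus both $\int t\gamma_t\,d\lambda$ and $\int(1-t)\gamma_t\,d\lambda$ are within $C\kappa/\sigma^2$ of $\gamma/2$.

Integrate (1) and compare it with (4) at $r=-w_i$. This bounds $\psi_i$ from above. Integrate (2) and compare it with (4) at $r=w_i$. This bounds $\psi_i$ from below. In both comparisons the terms $\frac12\gamma w_i^2$ cancel, leaving
$$|\psi_i-\rho w_i|\le e_i+C\kappa w_i^2/\sigma^2 .$$
Summing over $i$ proves the lemma. ∎

### 3.3 Proof of Theorem 3.1

We may assume that $\Delta$, and hence $\sigma$, is below a small absolute constant, since otherwise any quota will do. Let $\lambda$ be the unit mass at $\frac12$, so that $\psi=\beta'$. Put
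$$z=\frac{y-1/2}\sigma,\qquad \varepsilon=\min(1,20C_1\kappa),\qquad \Gamma(y)=(1-\varepsilon)\tilde F(y)-\frac{\varepsilon z}{20}.$$
By (3), the function $(F-\Gamma)/\varepsilon$ differs from $F+z/20$ by at most $\frac1{20}$.

Chebyshev's inequality gives $\Pr_{1/2}\big[|S-\frac12|\ge a\sigma\big]\le\frac1{4a^2}$. So $(F-\Gamma)/\varepsilon$ is at least $\frac{15}{16}-\frac2{20}-\frac1{20}>0.78$ at $z=-2$, and at most $0.6$ for $9\le|z|\le10$.

Let $q$ maximize $F-\Gamma$ over $|z|\le10$. Then $|q-\frac12|<9\sigma$. Since $\Delta\le\sigma$, the point $q$ also maximizes $F-\Gamma$ on $[q-\Delta,q+\Delta]$. The remaining hypotheses of Lemma 3.4 follow from (3) and $\varepsilon\le C\kappa$.

The number $-\tilde F'(q)$ is the average of the density of $N_{1/2}$ over $[q-\Delta,q]$, so it is at least $c/\sigma$. Therefore
$$\rho=-(1-\varepsilon)\tilde F'(q)+\frac{\varepsilon}{20\sigma}\ge\frac c\sigma .$$
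Lemma 3.4 gives $\|\beta'/\rho-w\|_1\le C\kappa\sigma=C\Delta$. Normalization and duality complete the proof. ∎

We end the section by showing that simple majority misses this rate even when the weights are almost equal.

**Example 3.2.** Let $m$ be large and odd. Take $m$ players of weight $(1+m^{-2})/(2m)$, another $m$ of weight $(1-m^{-2})/(2m)$, and $q=\frac12$. Let $X$ and $Y$ be the sums of $2x_i-1$ over the two groups. A motion passes exactly when $X+Y>0$, or $X+Y=0<X$.

The aggregate absolute powers of the groups are $2\mathbb E[Xf]$ and $2\mathbb E[Yf]$. Their sum is $\mathbb E|X+Y|\le\sqrt{2m}$. Their difference is $2\sum_k|k|\Pr[X=k]^2$, which is at least $c$ by Stirling's formula. Hence $\|\beta-w\|_1\ge c\sqrt\Delta$. This refutes the bound $C\Delta\,w_1/w_n$ conjectured for simple majority by Kurz (2020, Conjecture 1).

## 4 The Shapley-Shubik Power Index

**Theorem 4.1.** *For every weight vector $w$ there is a quota $q\in(\frac12,\frac12+C\sigma]$ such that*
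$$\|\phi-w\|_1\le C\Delta .$$

*Proof.* Again assume that $\Delta$ is small. Let $\lambda$ be $1/\sigma$ times Lebesgue measure on $[\frac14,\frac34]$, and put
$$\Gamma(y)=\tilde F(y)+\kappa\,(y-\tfrac12)^2/\sigma^2 .$$
Let $q$ maximize $F-\Gamma$ over the real line. Comparing with $y=\frac12$ and using (3) gives $|q-\frac12|\le\sqrt{2C_1}\,\sigma$. So Lemma 3.4 applies, and $\|\sigma\psi-\sigma\rho w\|_1\le C\Delta$.

Here $\sigma\psi_i=\int_{1/4}^{3/4}I_i(t)\,dt$. Since $\sum_iI_i(t)=\frac d{dt}F_t(q)$, Chebyshev's inequality gives
$$\|\phi-\sigma\psi\|_1=F_{1/4}(q)+1-F_{3/4}(q)\le C\sigma^2\le C\Delta .$$
Hence $\|\phi-\sigma\rho w\|_1\le C\Delta$. Both $\phi$ and $w$ sum to 1, so $|\sigma\rho-1|\le C\Delta$ and $\|\phi-w\|_1\le C\Delta$. Duality moves the quota above $\frac12$ if necessary. ∎

By Example 3.1, this rate is optimal.

## 5 The Inverse Banzhaf Problem

Let $\mathcal G$ be either the class of all simple games or the class of all WVGs. We now view a weight vector $w$ as a target, and define
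$$d(w)=\min\{\|\beta(f)-w\|_1:\ f\in\mathcal G\text{ is a game on the }n\text{ players}\}.$$
Finite vectors are padded with zeros when compared with longer ones.

**Theorem 5.1.** *For $0<\Delta\le\frac12$, the supremum of $d(w)$ over targets with largest entry $\Delta$ lies between $c\Delta$ and $C\Delta$.*

Every sequence of targets has a subsequence that converges coordinatewise. The limit records the shares of the big players, and any missing mass belongs to players of vanishing size. The next theorem shows that the way this mass is divided has no effect in the limit.

**Theorem 5.2.** *Let $w^{(m)}$ be targets on $n_m\to\infty$ players, with $w_i^{(m)}\to p_i$ for every $i$. Then*
$$\lim_{m\to\infty}d(w^{(m)})=\inf_{g\in\mathcal G,\ 0\le s\le1}\Big(\|p-s\beta(g)\|_1+\big|\|p\|_1-s\big|\Big).\tag{5}$$
*If $p$ has exactly $k$ non-zero entries, where $1\le k<\infty$, then the limit is 0 if and only if $(p_1,\dots,p_k)$ is proportional to the Banzhaf vector of a $k$-player game in $\mathcal G$.*

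For instance, big players with shares $(0.3,0.1,0.1)$ can be accommodated however the other half is divided among vanishing players. This is because the game with weights $2,1,1$ and quota 3 has Banzhaf vector $(\frac35,\frac15,\frac15)$. Shares $(0.2,0.1)$ can never be accommodated.

The lower bounds follow the approach of Alon and Edelman (2010), who compare a game with a game on its big players. To allow the small players a substantial aggregate share, we use an inequality of Talagrand (1994). For every monotone $f:\{0,1\}^n\to\{0,1\}$, under the uniform measure,
$$\operatorname{Var}f\le C\sum_j\frac{\beta_j'(f)}{\log\big(e/\beta_j'(f)\big)} .\tag{6}$$
Here and below, players of zero power are omitted from such sums.

**Lemma 5.1.** *Let $f$ be a simple game on $n\ge k$ players, with $\beta=\beta(f)$ and $\beta_1>0$. Put*
$$I=\|\beta'(f)\|_1,\qquad \eta_k(f)=\sum_{j>k}\frac{\beta_j}{\max\{1,\log(2^{-k}\beta_1/\beta_j)\}} .$$
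*The votes of the players after $k$ can be fixed so that the resulting function $g$ of the first $k$ votes satisfies*
$$\sum_{i\le k}\big|\beta_i-\beta_i'(g)/I\big|\le\sum_{i\le k}\min\{2\beta_i,\ C\eta_k(f)\}.$$

*Proof.* Write $f(a,y)$, where $a$ lists the first $k$ votes. For $j>k$, the average of $\beta_j'(f(a,\cdot))$ over $a$ is $\beta_j'(f)$. So each of these numbers is at most $2^k\beta_j'(f)\le2^k\beta_j/\beta_1$. By (6),
$$\mathbb E_a\operatorname{Var}_yf(a,y)\le CI\eta_k(f).$$

Let $g_y=f(\cdot,y)$ and $i\le k$. Then $\mathbb E_y\beta_i'(g_y)=\beta_i'(f)$, and $|\beta_i'(g_y)-\beta_i'(g_{y'})|\le2\Pr_a[g_y\ne g_{y'}]$. Averaging over independent uniform $y,y'$ gives
$$\mathbb E_y\big|\beta_i'(g_y)-\beta_i'(f)\big|\le4\,\mathbb E_a\operatorname{Var}_yf(a,y).$$
The left side is also at most $2\beta_i'(f)$. Sum over $i\le k$, divide by $I$, and choose $y$ no worse than the average. ∎

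If $f\in\mathcal G$, then $g$ is constant or belongs to $\mathcal G$.

*Proof of Theorem 5.1.* The upper bound is Theorem 3.1. For the lower bound, let $w_1=\Delta$ and $w_2=\Delta/2$, and divide the rest equally among $n-2$ players. Fix $0<\varepsilon<\frac12$, and suppose that $\|\beta(f)-w\|_1\le\varepsilon\Delta$.

The players $j>2$ with $\beta_j\ge2w_j$ contribute at most $2\varepsilon\Delta$ to $\eta_2(f)$. The others contribute at most $1/\log(c\Delta n)$, which is below $\varepsilon\Delta$ for large $n$. By Lemma 5.1, $(\Delta,\Delta/2)$ is within $C\varepsilon\Delta$ of a multiple of $\beta'(g)$ for a monotone function $g$ of two votes.

Such a vector has two equal coordinates or a zero coordinate. Its distance from $(\Delta,\Delta/2)$ is therefore at least $\Delta/2$, and so $\varepsilon\ge c$. ∎

*Proof of Theorem 5.2.* **Lower bound.** Let $f_m$ be optimal for $w^{(m)}$. After relabeling the players, we may assume that $\beta(f_m)$ is non-increasing. Pass to a subsequence that attains $\liminf d(w^{(m)})$ and along which $\beta(f_m)\to u$ coordinatewise. For any $k$ and any probability vectors $\beta$ and $w$,
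$$\|\beta-w\|_1\ge\sum_{i\le k}|\beta_i-w_i|+\Big|\sum_{i\le k}(\beta_i-w_i)\Big| .$$
Letting $m\to\infty$ and then $k\to\infty$ gives
$$\liminf_m d(w^{(m)})\ge\|p-u\|_1+\big|\|p\|_1-\|u\|_1\big| .$$

It remains to show that $u$ is an $\ell_1$ limit of vectors $s\beta(g)$ with $g\in\mathcal G$ and $s=\|u\|_1$. This is clear if $u=0$, so assume $u_1>0$, and put $u_{>k}=\sum_{j>k}u_j$.

Fix $k$. Since $\beta_j(f_m)\le1/j$, the terms with $j>k'$ contribute at most $1/\log(2^{-k-1}u_1k')$ to $\eta_k(f_m)$, once $k'$ and $m$ are large. Hence $\limsup_m\eta_k(f_m)\le u_{>k}$. By Lemma 5.1, the distance from $u$ to the non-negative multiples of Banzhaf vectors of $k$-player games in $\mathcal G$ is at most
$$u_{>k}+\sum_{i\le k}\min\{2u_i,\ Cu_{>k}\}.\tag{7}$$
By dominated convergence, (7) tends to 0 as $k\to\infty$. Rescaling the approximating vectors to norm $\|u\|_1$ proves the claim.

**Upper bound.** Fix a $k$-player game $g\in\mathcal G$ and $s\in[0,1]$, and let $\alpha=1-\|p\|_1$. If $\alpha=0$, use $g$ and ignore all the other players. The error tends to $\|p-\beta(g)\|_1\le\|p-s\beta(g)\|_1+1-s$, as required.

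Now let $\alpha>0$. By continuity we may assume $0<s<1$. Choose $k_m\to\infty$ slowly enough that $\sum_{i\le k_m}|w_i^{(m)}-p_i|\to0$, and call the players after $k_m$ *small*. Their total share tends to $\alpha$. Their normalized shares form a weight vector $w'$ whose largest entry tends to 0.

Apply Proposition 3.1 to $w'$ with the fixed value
$$\rho=2^k\,\|\beta'(g)\|_1\,\frac{1-s}s .$$
For large $m$ it gives a WVG $h$ on the small players with $\Pr_{1/2}[h=1]\to1$ and $\|\beta'(h)-\rho w'\|_1\to0$.

Let $a^*$ be a minimal winning coalition of $g$. For votes $a$ of the first $k$ players and votes $y$ of the small players, define
$$f(a,y)=\begin{cases}h(y)&a=a^*,\\ g(a)&a\ne a^*.\end{cases}$$
The remaining players are ignored. This is a simple game.

If $g$ is a WVG, then $f$ can be made one too. Perturb the weights of $g$, without changing the game, so that they are positive and all subset sums are distinct. Let $a^*$ be the lightest winning coalition. For a small $\delta>0$, give the small players weights $\delta w'$, and take as quota the weight of $a^*$ plus $\delta$ times the quota of $h$.

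We have $\beta_i'(f)\to\beta_i'(g)$ for $i\le k$, and $\beta_j'(f)=2^{-k}\beta_j'(h)$ for small $j$. Thus $\beta(f)$ is within $o(1)$ of $\big(s\beta(g),\,0,\,(1-s)w'\big)$ in $\ell_1$. Its distance from $w^{(m)}$ tends to $\|p-s\beta(g)\|_1+|1-s-\alpha|$. This proves (5).

**Finitely many big players.** The "if" direction follows from (5). Conversely, if the limit is 0, then $u=p$ in the lower bound, and (7) vanishes at the given $k$. There are finitely many $k$-player games, so $p$ is a multiple of one of their Banzhaf vectors. ∎

## 6 A False-name Game with an Adaptive Quota

In the false-name game of Gafni et al. (2021), there are big players with integer weights $a_1,\dots,a_r\ge2$, and $m$ small players of weight 1. Each big player $i$ divides her weight among several identities, and her payoff $u_i$ is their total power. Let $N=m+\sum_ia_i$, $a=\max_ia_i$ and $P=\sum_ia_i/N$.

Their threshold is fixed in advance. Suppose instead that it is chosen after the splits, so as to minimize the $\ell_1$ distance between power and normalized weights.

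**Corollary 6.1.** *For both the normalized Banzhaf index and the Shapley-Shubik index, every strategy profile satisfies*
$$\sum_{i=1}^r\Big|u_i-\frac{a_i}N\Big|\le\frac{Ca}N,\qquad\text{and hence}\qquad\Big|\frac{\sum_iu_i}{P}-1\Big|\le\frac{Ca}{\sum_ia_i}.$$

*Proof.* After any splits, the largest normalized weight is at most $a/N$. Apply Theorem 3.1 or Theorem 4.1, and group the identities by owner. ∎

The aggregate ratio is thus always bounded, and it tends to 1 when each big player holds a vanishing fraction of the big players' weight. With a fixed threshold, the ratio is unbounded for $\beta$, and it can approach both 0 and 2 for $\phi$ (Gafni et al., 2021). The corollary does not exclude a constant-factor gain for an individual player.

## 7 Discussion and Future Directions

We have not optimized the constants, and the proofs do not give useful numerical bounds for a body with a few dozen members. The best constants remain open.

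Our quotas lie on the same scale, $\frac12+O(\|w\|_2)$, as the formula of Słomczyński and Życzkowski. However, they are defined by a maximization and depend on the fine structure of the weights. It would be interesting to know whether the linear rate can always be reached within $O(\Delta)$ of simple majority.

The quotas in Theorems 3.1 and 4.1 may differ. By Neyman's theorem, the Banzhaf quota also makes $\|\phi-w\|_1$ tend to 0 with $\Delta$, so one quota makes both indices asymptotically proportional. We do not know whether one quota achieves the linear rate for both.

## Appendix A. Proof of Lemma 3.1

Fix $t\in[\frac14,\frac34]$ and $y$. Let $\theta=1/\sigma$ if $y\ge t$, and $\theta=-1/\sigma$ otherwise. For real $\xi$, put $\zeta=\xi-\mathrm i\theta$ and
$$z_j=e^{\mathrm i\zeta w_j},\quad m_j=1-t+tz_j,\quad v_j=\frac{w_j^2}{\sigma^2},\quad s_j=\sin^2\frac{\xi w_j}2,\quad \Psi(\xi)=\sum_js_j .$$
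Then $\mathbb E_te^{\mathrm i\zeta S}=\prod_jm_j$ and $\sum_jv_j=1$. For every set $B$ of players, $|\theta|\,w(B)\le\sqrt{|B|}$.

Call a function $M(\xi)$ *tame* if
$$|M|\le K_l\,e^{t\theta}e^{-\Psi/K_l}.$$
We take $l=0$ when no $l$ is in use. Multiplying by $K_l$ or by $1+\Psi$ preserves tameness. The following estimate uses the subadditivity of $\sqrt\Psi$, as in Halász (1977).

**Claim A.1.** *If $M$ is tame and $0<r\le2\Delta$, then*
$$\int\frac r{1+r^2\xi^2}\,\big|Me^{-\mathrm i\zeta y}\big|\,d\xi\le K_lQ_t(y).$$

*Proof.* Let $\xi_0$ minimize $\Psi$ on a closed interval of length $1/\Delta$. For $\xi$ in that interval,
$$\frac{\sigma^2(\xi-\xi_0)^2}{\pi^2}\le\Psi(\xi-\xi_0)\le2\Psi(\xi)+2\Psi(\xi_0)\le4\Psi(\xi).$$
So the integral of $e^{-\Psi/K_l}$ over the interval is at most $C\sqrt{K_l}/\sigma$. The maxima of $r/(1+r^2\xi^2)$ over the intervals $[k/\Delta,(k+1)/\Delta]$, $k\in\mathbb Z$, sum to at most $2r+\pi\Delta$. Finally, $e^{t\theta}|e^{-\mathrm i\zeta y}|=e^{-|y-t|/\sigma}$. ∎

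**Test functions.** A *tent* is a function $\tau(u)=\max(0,1-|u-a|/r)$ with $|a|\le\Delta$ and $0<r\le2\Delta$. Write $G=G_\Delta$. With the convention $\hat\tau(\zeta)=\int\tau(u)e^{-\mathrm i\zeta u}du$,
$$\hat\tau(\zeta)=e^{-\mathrm i\zeta a}\,\frac{4\sin^2(\zeta r/2)}{r\zeta^2},\qquad \hat G(\zeta)=\frac{e^{\mathrm i\zeta\Delta}-1}{\Delta(\mathrm i\zeta)^2}.$$
When $\theta<0$, the second expression is the transform of $G-1$. Since $|\theta|\Delta\le1$,
$$|\hat\tau|\le\frac{Cr}{1+r^2\xi^2},\qquad \min(1,\Delta|\zeta|)\,|\hat G|\le\frac{C\Delta}{1+\Delta^2\xi^2}.$$

Let $\nu$ be a signed measure with finite exponential moments, and let $M=\int e^{\mathrm i\zeta u}d\nu(u)$. Fourier inversion and Claim A.1 give two rules.

- **(T)** If $M$ is tame, then $\big|\int\tau(u-y)\,d\nu(u)\big|\le K_lQ_t(y)$ for every tent $\tau$.
- **(R)** If $\nu$ has total mass 0 and $M/\min(1,\Delta|\zeta|)$ is tame, then $\big|\int G(u-y)\,d\nu(u)\big|\le K_lQ_t(y)$.

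**Bounds on the transforms.** Let $t_j=te^{\theta w_j}/(1-t+te^{\theta w_j})$. Then
$$|m_j|=(1-t+te^{\theta w_j})\sqrt{1-4t_j(1-t_j)s_j}.$$
The odds $t_j/(1-t_j)$ lie in $[\frac1{3e},3e]$, so $t_j(1-t_j)\ge\frac1{12}$. Hoeffding's lemma bounds the first factor, and we obtain
$$|m_j|\le\exp(t\theta w_j+v_j-s_j/6).\tag{8}$$
If $|B|\le l+1$, then $\Psi-s(B)\ge\frac\Psi{l+1}-1$. So, uniformly in such $B$,
$$\prod_{j\notin B}m_j\ \text{ is tame.}\tag{9}$$

Let $g=\mathbb Ee^{\mathrm i\zeta N_t}=\exp\big(\mathrm it\zeta-t(1-t)\sigma^2\zeta^2/2\big)$. We have $\sigma^2|\zeta|^2=1+\sigma^2\xi^2\ge\Psi$ and $|g|\le Ce^{t\theta}e^{-\sigma^2|\zeta|^2/11}$. Hence
$$e^{\sigma^2|\zeta|^2/20}\,g\ \text{ is tame.}\tag{10}$$

Let $c_0$ be a small absolute constant. For $\Delta|\zeta|\le c_0$, expanding each $\log m_j$ to second order gives
$$\prod_jm_j=g\cdot\exp\big(O(\Delta\sigma^2|\zeta|^3)\big).\tag{11}$$

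**Proof of (a).** Let $n_t$ be the density of $N_t$. Then $-\tilde F_t'(y)$ is the average of $n_t$ over $[y-\Delta,y]$. The claim follows from $\Delta\le\sigma$ and $|n_t^{(k-1)}(u)|\le C\sigma^{-k}e^{-|u-t|/\sigma}$.

**Proof of (b).** Given the votes of a set $B$ of $l$ players, the transform of the law of $S$ is $\prod_{j\in B}z_j^{x_j}\prod_{j\notin B}m_j$. The first product has modulus at most $e^{\sqrt l}$, so the transform is tame by (9). Apply (T) with $a=0$ and $r=2\Delta$.

**Proof of (c).** By (b), $|F_t(y)-\mathbb E_tG(S-y)|\le CQ_t(y)$. By (R), it remains to check that $(\prod_jm_j-g)/\min(1,\Delta|\zeta|)$ is tame. For $\Delta|\zeta|>c_0$, this follows from (9) and (10). For $\Delta|\zeta|\le c_0$, it follows from (10), (11) and $|e^\delta-1|\le|\delta|e^{|\delta|}$, provided $c_0$ is small enough. ∎

## Appendix B. Proof of Lemma 3.2

We use the notation of Appendix A with $y=q$, and write $Q=Q_t(q)$ and $A_j=B_j\cup\{j\}$. For a bounded function $J$, define
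$$h_j=\frac{x_j-t}{t(1-t)}\left(\frac{1[\text{all of }B_j\text{ vote }b]}p-1\right),\qquad D_j(J)=\mathbb E_t\big[h_j\,J(S-q)\big].$$
Then $\mathbb E_th_j=0$, $|h_j|\le4/p$, and
$$D_j(1_{[0,\infty)})=I_j^{l,b}(t)-I_j(t).$$

For $k\ge0$, the function $\tau_k=2(G_{2^{-k}\Delta}-G_{2^{-k-1}\Delta})$ is a tent supported on $[-2^{-k}\Delta,0]$. Pointwise,
$$1_{[0,\infty)}=G-\tfrac12\sum_{k\ge0}\tau_k .$$
Also $\mathbb E_t\tau_k(S-q)\le F_t(q-2^{-k}\Delta)-F_t(q)$. The lemma therefore follows from two estimates:
$$\sum_j\big|D_j(G)-(b-t)w_jw(B_j)\gamma_t\big|\le K_lQ,\tag{12}$$
$$\sum_j|D_j(\tau)|\le K_l\sqrt{Q\,\mathbb E_t\tau(S-q)/p}\qquad\text{for every tent }\tau.\tag{13}$$

**A bound for one block.** Put
$$H_j=\mathbb E_t\Big[h_j\prod_{i\in A_j}z_i^{x_i}\Big]=(z_j-1)\Big(\prod_{i\in B_j}z_i^b-\prod_{i\in B_j}m_i\Big).$$
We have $|z_i^b|,|m_i|\le e^{|\theta|w_i}$ and $|z_i^b-m_i|\le|z_i-1|$. Telescoping the difference of products gives
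$$|H_j|\le e^{\sqrt l}\,|z_j-1|\sum_{i\in B_j}|z_i-1| .$$
Moreover, $|z_i-1|^2=(e^{\theta w_i}-1)^2+4e^{\theta w_i}s_i\le C(v_i+s_i)$. Since $|\theta|\,w(A_j)\le\sqrt{l+1}$, we conclude that
$$|H_j|\le K_l\,e^{t\theta w(A_j)}\big(v(A_j)+s(A_j)\big).\tag{14}$$

**Proof of (12).** Let
$$M_j=\mathbb E_t[h_je^{\mathrm i\zeta S}]=H_j\prod_{i\notin A_j}m_i,\qquad M_j^0=(b-t)\,w_j\,w(B_j)\,(\mathrm i\zeta)^2g .$$
We have $\gamma_t=\int G(u-q)\,n_t''(u)\,du$, and the transform of $n_t''(u)\,du$ is $(\mathrm i\zeta)^2g$. Rule (R) applies to every signed sum of the differences $M_j-M_j^0$. So it suffices to show that
$$\frac{\sum_j|M_j-M_j^0|}{\min(1,\Delta|\zeta|)}$$
is tame. We will use $\sum_jw_jw(B_j)\le l\sigma^2$, which follows from the Cauchy-Schwarz inequality.

*Case $\Delta|\zeta|>c_0/l$.* The denominator is at least $c_0/l$. Each player lies in at most $l+1$ of the sets $A_j$, so
$$\sum_j\big(v(A_j)+s(A_j)\big)\le(l+1)(1+\Psi).$$
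Thus $\sum_j|M_j|$ is tame by (9) and (14). Also $\sum_j|M_j^0|\le l\sigma^2|\zeta|^2|g|$ is tame by (10).

*Case $\Delta|\zeta|\le c_0/l$.* Since $|b-t|\ge\frac14$, Taylor expansion gives
$$\frac{z_j-1}{m_j}=\mathrm i\zeta w_j\big(1+O(\Delta|\zeta|)\big),\qquad \prod_{i\in B_j}\frac{z_i^b}{m_i}-1=(b-t)\,\mathrm i\zeta\,w(B_j)\big(1+O(l\Delta|\zeta|)\big).$$
The product of these two quantities with $\prod_im_i$ is $M_j$. By (11),
$$M_j=M_j^0e^{\delta_j},\qquad |\delta_j|\le C\Delta|\zeta|\,\big(l+\sigma^2|\zeta|^2\big).$$
For $c_0$ small enough, it follows that
$$\sum_j|M_j-M_j^0|\le Cl^2\,\Delta|\zeta|\;e^{\sigma^2|\zeta|^2/20}\,|g| ,$$
and (10) applies. This proves (12).

**Proof of (13).** We express the sum as the derivative of a non-negative function. We then bound this derivative by the function's value and its second derivative, as in the inequality of Glaeser (1963).

At the cost of a factor $l+1$, restrict $j$ to one residue class modulo $l+1$. The sets $A_j$ are then disjoint. Choose signs $\epsilon_j$ with $\epsilon_jD_j(\tau)=-|D_j(\tau)|$, and define
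$$U(u)=\mathbb E_t\Big[\tau(S-q)\prod_j(1+u\epsilon_jh_j)\Big].$$
Put $\mu=U(0)=\mathbb E_t\tau(S-q)$ and $D=-U'(0)=\sum_j|D_j(\tau)|$. For $0\le u\le p/4$, every factor is non-negative, so $U(u)\ge0$.

By independence, the transform associated with $U(u)$ is
$$M(u)=\prod_j\Big(\prod_{i\in A_j}m_i+u\epsilon_jH_j\Big)\prod_{i\notin\bigcup_jA_j}m_i .$$
Let $d_j=s(A_j)/(l+1)\in[0,1]$. By (8),
$$\prod_{i\in A_j}|m_i|\le e^{t\theta w(A_j)+v(A_j)}\big(1-d_j/12\big).$$
By (14), there is $u_0=p/K_l\le p/4$ such that, for $0\le u\le u_0$,
$$u|H_j|\le e^{t\theta w(A_j)}\big(v(A_j)+d_j/24\big).$$
For these $u$, the $j$-th factor of $M(u)$ has modulus at most
$$Z_j:=\exp\big(t\theta w(A_j)+2v(A_j)-d_j/24\big).$$
This factor is affine in $u$. By (14), its derivative has modulus $|H_j|\le K_l\big(v(A_j)+s(A_j)\big)Z_j$. The product rule and (8) now give, for $k=1,2$,
$$|\partial_u^kM(u)|\le\big(K_l(1+\Psi)\big)^k\exp\Big(t\theta+2-\frac{\Psi}{24(l+1)}\Big).$$
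Both derivatives are tame. By (T), $|U'|\le K_lQ$ and $|U''|\le K_lQ$ on $[0,u_0]$.

The first bound gives $D\le K_lQ$. The second, together with $U\ge0$ and Taylor's theorem, gives
$$D\le\frac\mu u+K_l\,uQ\qquad(0<u\le u_0).$$
If $\mu=0$, letting $u\to0$ shows that $D=0$. If $0<\mu\le u_0^2Q$, taking $u=\sqrt{\mu/Q}$ gives $D\le K_l\sqrt{\mu Q}$. If $\mu>u_0^2Q$, taking $u=u_0$ gives $D\le K_l\mu/p$, and multiplying by $D\le K_lQ$ gives $D^2\le K_l\mu Q/p$. In every case (13) holds. ∎
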